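\documentclass[onecolumn,english]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact onset of superdiffusion in L\'evy walks and continuous time random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superdiffusion is always observed at finite times, before its scaling limit is
reached. In the L\'evy walk of order $1<\beta<2$, the approach to this limit
changes character at $\beta_c=3/2$. This has been attributed to a finite speed
combined with a matching transition in the variance of the number of completed
walks. Here, we prove a single formula for the propagator under an arbitrary
coupling of duration and displacement, with an error bound that is uniform at
small wave numbers and has the optimal power of time. It gives the exact leading
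correction, including a term missing from earlier work. When a walk of duration
$\tau$ covers a distance $\propto\tau^\nu$, the transition lies at
$\beta_c=\nu+1/2$ in any dimension. The uncoupled continuous time random walk,
reported to have no transition, has one at $\beta\gamma=2$, where $\gamma$ is its
jump exponent. Explicit examples show that the two proposed ingredients are
neither necessary nor sufficient. The anomalous correction is set instead by the
fraction of time spent in walks long enough to cross the bulk of the distribution.
\end{abstract}
\maketitle

\textit{Introduction} - Tracers in turbulent flows \cite{SWK}, energy in
one-dimensional chains \cite{CDP} and atoms in optical lattices \cite{Sagi} all
spread faster than diffusion allows. The standard model of such motion is the
L\'evy walk \cite{ZDK}, a sequence of independent ballistic walks whose durations
have a density with tail $\propto\tau^{-1-\beta}$. For $1<\beta<2$ its long-time
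limits are well understood. The bulk of the propagator converges to a stable law
and its far tail to a non-normalizable ``infinite density''
\cite{Reb,Fouxon,MSSZ}.

Less is known about the approach to the stable law. Corrections to scaling of the
moments have been obtained by asymptotic matching \cite{Giberti}. Controlled
expansions exist for sums of a fixed number of steps \cite{CW,CJR}, and
convergence rates for continuous time random walks (CTRWs) with an infinite mean
waiting time \cite{SK}. For the L\'evy walk itself, Miron \cite{M1} found by a
formal expansion that the leading correction is diffusive for $\beta>3/2$ and
anomalous for $\beta<3/2$. He then showed \cite{M2} that the pre-asymptotic part
$\av{\delta n_t^2}$ of the variance of the number of completed walks $n_t$ also
changes its scaling at $3/2$. He argued that this change, transmitted by the finite
speed, causes the transition in the propagator, and that the CTRW therefore has none.

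In this paper, we solve the problem for a general walk with independent steps, with
proofs and error bounds. We confirm the value $3/2$ for the generic standard L\'evy
walk, complete the correction found in \cite{M1}, and locate the transition for
nonlinear couplings and for the CTRW. The outcome is a different mechanism from
that of \cite{M2}. The two transitions share a cause, but either can be removed
while the other stays.

The same formula applies to $n_t$ itself, and so to the heavy-tailed renewal
processes of \cite{GL,Wang}. Our method is Fourier analysis of a renewal equation,
in the tradition of \cite{Stone}. Perturbed renewal equations with positive kernels
are treated in \cite{GS}. The kernel here is complex and heavy-tailed, and the
estimates must be uniform in the wave number.

\textit{The Model} - The walks are independent and identically distributed. Each
consists of a duration $\tau$ and a path $y(r)$, $0\le r\le\tau$, with total
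displacement $\ell=y(\tau)$. The path may depend on $\tau$ in any way and may have
jumps; we only require $\av{\sup_r|y(r)|}<\infty$. With $T_n=\tau_1+\dots+\tau_n$
and $n_t=\max\{n:T_n\le t\}$, the position is
\begin{equation}
X_t=\sum_{i=1}^{n_t}\ell_i+y_{n_t+1}(t-T_{n_t}),
\end{equation}
and the propagator is $\hat P(k,t)=\av{e^{ikX_t}}$. In several dimensions, $X_t$
is the projection on any fixed direction. The walk-time density is bounded and obeys
\begin{equation}
\phi(\tau)=c\beta\tau^{-1-\beta}+\chi(\tau),\qquad
\chi(\tau)=O(\tau^{-2-\beta})\ \text{ as }\tau\to\infty,
\label{eq:phi}
\end{equation}
with $c>0$ and $1<\beta<2$. This covers the three examples of \cite{M2}, among
them the Pareto density $\beta\,\theta[\tau-1]\tau^{-1-\beta}$. For small $s$ with
$\re s\ge0$, its Laplace transform is (Sec.~\ref{sm:exp} of the Supplemental
Material)
\begin{equation}
\tilde\phi(s)=1-\mu s+As^\beta+\tfrac12\sigma s^2+O(|s|^{\beta+1}).
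\label{eq:phis}
\end{equation}
Here $\mu=\av\tau$ and $A=-c\Gamma(1-\beta)>0$. The constant
$\sigma=\int_0^\infty\tau^2\chi\,d\tau$ is the finite part of the divergent second
moment and can have either sign. We write $a=A/\mu$. Three averages over a single
walk will determine the propagator:
\begin{equation}
D(k)=\av{1-e^{ik\ell}},\quad
C(k)=\av{\tau\,(1-e^{ik\ell})},\quad
B(k)=\av{\int_0^\tau(1-e^{iky(r)})\,dr}.
\label{eq:DCB}
\end{equation}

By a \textit{generalized L\'evy walk} we mean
\begin{equation}
y(r)=\tau^\nu\,Y(r/\tau),\qquad \beta/2<\nu<\beta,
\label{eq:glw}
\end{equation}
where $Y$ is a uniformly bounded random function on $[0,1]$, independent of
$\tau$. It has the same law as $-Y$, and $Y(1)$ is not identically zero. The
standard walk has $\nu=1$ and $Y(u)=\pm vu$. Other choices give bounded random
velocities in any dimension \cite{Fouxon}, nonlinear couplings \cite{SWK,AR}, and
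the wait-first and jump-first models. The range of $\nu$ is exactly the one in
which the stable index $\gamma=\beta/\nu$ lies between $1$ and $2$.

We write $X\simeq g(q)+O(R)$ if
\begin{equation}
\sup_x\left|\mathrm{Prob}(X\le x)-G(x)\right|=O(R),
\end{equation}
where $G(x)$ is the integral up to $x$ of the inverse Fourier transform of $g$.
The symbol $\lesssim$ denotes an inequality up to a constant independent of $k$,
$s$ and $t$. A family of models has a \textit{transition} at $\beta_c$ if different
terms supply the leading correction on the two sides of $\beta_c$.

\textit{Main Results} - Our first result holds for every walk in the class above.

\textit{Result 1.} Suppose that $\re D\ge\eta|D|$ for some $\eta>0$ and all small
$k$, as is automatic for symmetric $\ell$. Then there is a $k_0>0$ such that, for
all $|k|\le k_0$ and $t\ge1$,
\begin{equation}
\left|\hat P(k,t)-Ze^{-\lambda t}\right|\lesssim t^{1-\beta},\qquad
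\lambda=\frac{D}{\mu-C},\qquad Z=\frac{\mu-B}{\mu-C}.
\label{eq:main}
\end{equation}
The power $t^{1-\beta}$ cannot be improved within this class.

For the standard walk, $\lambda$ is the function $I(q)$ of \cite{M1}, where the
amplitude was replaced by unity. We shall see that $Z-1$ is as large as the
correction kept there.

To state the consequence for Eq.~\eqref{eq:glw}, put $\alpha=(\beta-1)/\nu$,
$J_p=\pi/[2\Gamma(p)\sin(\pi p/2)]$ and
\begin{align}
D_0&=cJ_\gamma\av{|Y(1)|^\gamma}, &
D_2&=\tfrac12\av{Y(1)^2}\int_0^\infty\tau^{2\nu}\chi\,d\tau,\nonumber\\
C_0&=\frac{c\beta J_\alpha}{\beta-1}\av{|Y(1)|^\alpha}, &
b&=\int_0^1\frac{\av{|Y(u)|^\alpha}}{\av{|Y(1)|^\alpha}}\,du,
\label{eq:consts}
\end{align}
with $D_2$ replaced by $0$ if $2\nu\ge\beta+1$. The width of the bulk and the two
small parameters are
\begin{equation}
L=\Big(\frac{D_0t}{\mu}\Big)^{1/\gamma},\qquad
\eps_1=\frac{C_0}{\mu L^\alpha}\propto t^{-\frac{\beta-1}{\beta}},\qquad
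\eps_2=\frac{D_2t}{\mu L^2}\propto t^{-\frac{2\nu-\beta}{\beta}}.
\label{eq:eps}
\end{equation}

\textit{Result 2.} For every generalized L\'evy walk, as $t\to\infty$,
\begin{gather}
X_t/L\simeq e^{-|q|^\gamma}\left[1+\eps_1|q|^\alpha\left(1-b-|q|^\gamma\right)
-\eps_2q^2\right]+O(R),\label{eq:LW}\\
R=\left(t^{1-\beta}+t^{-\min(1,\nu)/\beta}\right)\ln t+\eps_2^2 .\nonumber
\end{gather}

Since $\min(1,\nu)>\beta-1$, the remainder is $o(\eps_1+|\eps_2|)$. If $D_2\ne0$,
the anomalous term $\eps_1$ therefore leads below, and the diffusive term $\eps_2$
above,
\begin{equation}
\beta_c=\nu+\tfrac12 .
\label{eq:betac}
\end{equation}
For $\beta\ne\beta_c$ the distance to the stable law is then of exact order
$t^{-\min(\beta-1,\,2\nu-\beta)/\beta}$. If $D_2=0$, the anomalous term always leads.

\textit{Result 3.} With $L_n=(at)^{1/\beta}$ and
$\eps_2'=(\sigma-\mu^2)t/(2\mu L_n^2)$, the walk number obeys
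\begin{equation}
\frac{\mu n_t-t}{L_n}\simeq e^{(iq)^\beta}\left[1+aL_n^{1-\beta}(iq)^{\beta-1}
\left(\beta-1+\beta(iq)^\beta\right)-\eps_2'q^2\right]+O(R'),
\label{eq:nlaw}
\end{equation}
where $R'$ is $R$ with $\nu=1$ and $\eps_2$ replaced by $\eps_2'$. Writing
$x=\beta-1$, its variance is
\begin{gather}
\av{\Delta n_t^2}=\frac{t^2}{\mu^2}\sum_{1\le j<\beta/x}V_j\,(at^{-x})^j
+\frac{\sigma-\mu^2}{\mu^3}\,t+O(t^{2-\beta}),\label{eq:var}\\
V_j=\frac{2(j+1)}{\Gamma(3-jx)}
-\sum_{i=0}^{j}\frac{1}{\Gamma(2-ix)\,\Gamma(2-(j-i)x)}.\nonumber
\end{gather}

\textit{Result 4.} In the CTRW the particle rests for a time $\tau$ and then makes
an independent symmetric jump $\ell$. Let
$D(k)=D_0|k|^\gamma+D_2k^2+O(|k|^{\gamma+1})$ with $D_0>0$ and any $1<\gamma<2$,
and define $L$ and $\eps_2\propto t^{1-2/\gamma}$ as in Eq.~\eqref{eq:eps}. Then
\begin{equation}
X_t/L\simeq e^{-|q|^\gamma}\left(1-\eps_2q^2\right)-a\,t^{1-\beta}H(|q|^\gamma)
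+O\left(t^{2-2\beta}\ln t+t^{-1/\gamma}+\eps_2^2\right),
\label{eq:CTRW}
\end{equation}
where $H(z)=z\,{}_1F_1(2;3-\beta;-z)/\Gamma(3-\beta)$. If $D_2\neq0$, there is a
transition at $\beta_c=2/\gamma$.

Table~\ref{tab} collects examples, all constructed below, that test the criterion
of \cite{M2}. Rows 2 and 4 show that a bounded speed and a transition in
$\av{\delta n_t^2}$ neither produce a transition in the propagator nor fix its
location. Rows 3 and 5 show that each ingredient can be dispensed with.

\begin{table}[h]
\caption{Transitions in $\av{\delta n_t^2}$ and in the propagator.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{clccc}
 & Model & Bounded speed & $\av{\delta n_t^2}$ & Propagator\\ \hline
1 & Standard walk, Pareto $\phi$ & yes & $3/2$ & $3/2$\\
2 & Standard walk, $\sigma=0$ & yes & $3/2$ & none\\
3 & Standard walk, $\sigma=\mu^2$ & yes & none & $3/2$\\
4 & Generalized walk, $\nu=9/10$, Pareto $\phi$ & yes & $3/2$ & $7/5$\\
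5 & CTRW, Pareto laws with $\gamma=\beta$ & no & $3/2$ & $\sqrt2$
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{The Generalized Propagator} - We now prove Eq.~\eqref{eq:main}.
Conditioning on the first walk gives $\hat P=h+w*\hat P$, where $*$ is convolution
in time and
\begin{equation}
w(\tau)=\phi(\tau)\av{e^{ik\ell}\,\big|\,\tau},\qquad
h(t)=\av{e^{iky(t)}\,\theta[\tau-t]}.
\end{equation}
Note that $|w|\le\phi$, $|h(t)|\lesssim(1+t)^{-\beta}$ and
$\int_0^\infty h\,dt=\mu-B$. Iteration gives $\hat P=h+h*W$ with
$W=\sum_{n\ge1}w^{*n}$. Setting $m=\mu-C$, we first show that
\begin{equation}
\left|W(t)-e^{-\lambda t}/m\right|\lesssim(1+t)^{1-\beta}.
\label{eq:W}
\end{equation}

The Laplace transform of $w$ is $M(s)=\av{e^{-s\tau+ik\ell}}$, and it satisfies
exactly
\begin{equation}
1-M(s)=m\,(s+\lambda)-\Delta(s),\qquad
\Delta(s)=\av{(e^{-s\tau}-1+s\tau)\,e^{ik\ell}}.
\end{equation}
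For $\re s\ge0$ we have $|e^{-s\tau}-1+s\tau|\lesssim\min(|s\tau|,|s\tau|^2)$ and
$|1-e^{-s\tau}|\lesssim\min(1,|s\tau|)$. The tail of $\phi$ then gives
$|\Delta|\lesssim|s|^\beta$ and $|\Delta'|\lesssim|s|^{\beta-1}$, uniformly in $k$.

By dominated convergence, $C\to0$ as $k\to0$. Hence $\re\lambda\ge\eta|\lambda|/2$
for small $k$, which implies $|s+\lambda|\gtrsim|s|+|\lambda|$ for $\re s\ge0$.
Since $\beta>1$, we can fix $0<\delta\le1$, independent of $k$, such that
$|1-M|\gtrsim|s|$ for $|s|\le\delta$. In the rest of the half-plane,
$|\tilde\phi|\le\rho$ for some $\rho<1$, because $\phi$ is a density. As
$|M-\tilde\phi|\le|k|\av{|\ell|}$, we may choose $k_0$ so that $|M|\le(1+\rho)/2$
there.

Consider $f=W-w-e^{-\lambda t}/m$. The bound
$|w^{*n}(t)|\le\|\phi\|_\infty^nt^{n-1}/(n-1)!$ shows that $f$ is continuous for
$t>0$ and uniformly bounded on bounded intervals. Its transform is
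\begin{equation}
\tilde f=\frac{M^2}{1-M}-\frac{1}{m(s+\lambda)}
=\frac{\Delta}{m(s+\lambda)(1-M)}-1-M .
\end{equation}
The second form gives $|\tilde f'|\lesssim|s|^{\beta-3}$ for $|s|\le\delta$. The
first gives $|\tilde f'|\lesssim|MM'|+|s|^{-2}$ for $|s|>\delta$. On the line
$s=1/t+i\omega$, the Cauchy--Schwarz inequality and Plancherel's theorem yield
$\int|MM'|\,d\omega\le2\pi\|\phi\|_2\|\tau\phi\|_2<\infty$. Inverting the transform
of $tf(t)$ on this line (Lemma~1 in Sec.~\ref{sm:inv}), we obtain for $t\ge1$
\begin{equation}
|f(t)|\lesssim\frac1t\left(1+\int|s|^{\beta-3}d\omega\right)\lesssim t^{1-\beta}.
\end{equation}
Together with $|w|\le\phi$, this proves Eq.~\eqref{eq:W}.

It remains to convolve with $h$. The error in Eq.~\eqref{eq:W} contributes
$\int_0^t(1+r)^{-\beta}(1+t-r)^{1-\beta}dr\lesssim t^{1-\beta}$, and $h(t)$ itself
is smaller. The exponential contributes $Ze^{-\lambda t}$ plus $1/m$ times
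\begin{equation}
\int_0^th(r)\left[e^{-\lambda(t-r)}-e^{-\lambda t}\right]dr
-e^{-\lambda t}\int_t^\infty h(r)\,dr .
\end{equation}
For $r\le t/2$ the bracket is at most $|\lambda|r\,e^{-t\re\lambda/2}\lesssim r/t$,
so this range gives $O(t^{1-\beta})$. The range $r>t/2$ is bounded by
$2\int_{t/2}^\infty|h|\,dr\lesssim t^{1-\beta}$. This proves Eq.~\eqref{eq:main}.
Its optimality is shown below using the CTRW.

For the generalized L\'evy walk, $D\approx D_0|k|^\gamma+D_2k^2$,
$C\approx C_0|k|^\alpha$ and $B\approx bC_0|k|^\alpha$. Substituting these into
Eq.~\eqref{eq:main} gives Result~2; Secs.~\ref{sm:exp} and \ref{sm:law} control the
errors.

Equation \eqref{eq:main} also exposes the mechanism. A walk randomizes the phase of
mode $k$ when $|\ell|\gtrsim1/k$, and $C/\mu$ measures the fraction of time taken up
by such walks. Trajectories that keep their phase avoid them, so their mean walk-time
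is $\mu-C$ rather than $\mu$. The walk in progress at time $t$ may also be a long
one, and this produces $Z$. At $k\sim1/L$ the relevant walks last
$\tau\gtrsim t^{1/\beta}$ for every $\nu$, so the time fraction is
$\eps_1\propto t^{-(\beta-1)/\beta}$. It competes with the diffusive term $\eps_2$
from short walks, whose exponent does depend on $\nu$.

For example, take $\nu=9/10$, $Y(u)=\pm u$, Pareto walk-times and $1<\beta<9/5$.
The speed $\tau^{\nu-1}$ never exceeds $1$, the process $n_t$ is that of the
standard walk, and $D_2=-\beta/[2(2\nu-\beta)]\ne0$. The transition is at $7/5$,
which is row 4 of Table~\ref{tab}.

For the standard walk, $b=1/\beta$ and $D_2=v^2\sigma/2$. The anomalous correction is
\begin{equation}
\eps_1\left[\left(1-\frac1\beta\right)|q|^{\beta-1}-|q|^{2\beta-1}\right]e^{-|q|^\beta}.
\end{equation}
Reference \cite{M1} has only the second term. The first is of the same order, and it
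changes the inverse Fourier transform at the origin from $-\eps_1/(\pi\beta)$ to
$-\eps_1/(\pi\beta^2)$. It can be checked independently. For $v=1$ its spatial tail
and that of the stable law add up to
$\frac{c}{2\mu}\left[\beta t|X|^{-1-\beta}-(\beta-1)|X|^{-\beta}\right]$, which is
exactly the infinite density of \cite{Reb,Fouxon}.

\textit{Walk-Number Fluctuations} - The centered count $n_t-t/\mu$ is itself a walk
in our class, with $y(r)=-r/\mu$ for $r<\tau$ and $\ell=1-\tau/\mu$. Result~1 then
gives Eq.~\eqref{eq:nlaw} (Sec.~\ref{sm:law}). This expansion is also implicit in
the classical ones for sums \cite{CW}, since $n_t\ge n$ exactly when $T_n\le t$.
The variance is derived in Sec.~\ref{sm:var}.

The term $j=1$ of Eq.~\eqref{eq:var} is the known $t^{3-\beta}$ law
\cite{Wang,M2}, and the linear term is the $\kappa_1t$ of \cite{M2}. The $j$th power
overtakes the linear term below $\beta=1+1/j$, so $3/2$ is the first of a sequence
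of crossings. The coefficient of $t^{4-2\beta}$ is
\begin{equation}
\kappa_2=\frac{A^2}{\mu^4}\left[\frac{6}{\Gamma(5-2\beta)}
-\frac{2}{\Gamma(4-2\beta)}-\frac{1}{\Gamma(3-\beta)^2}\right]>0 .
\label{eq:kappa}
\end{equation}
This corrects Eq.~(18) of \cite{M2}, which has $A$ in place of $A^2$ and lacks the
middle term. That term comes from the $t^{3-2\beta}$ correction to $\av{n_t}$.

We can now see why both transitions of the standard walk occur at $3/2$. Each
compares the same two ratios of successive terms in Eq.~\eqref{eq:phis}, namely
$|s|^{\beta-1}$ and $|s|^{2-\beta}$. The propagator probes them at
$|s|\sim t^{-1/\beta}$ and the variance at $s\sim1/t$. However, the diffusive
amplitudes differ: $\sigma$ for the position and $\sigma-\mu^2$ for the walk number.
Either can vanish. Consider
\begin{equation}
\phi(\tau)=\frac\beta2\,\theta[\tau-1]\,\tau^{-1-\beta}+\frac{e^{-\tau/T}}{2T},\qquad
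\mu=\frac{\beta}{2(\beta-1)}+\frac T2,\qquad
\sigma=T^2-\frac{\beta}{2(2-\beta)}.
\end{equation}
Choosing $T^2=\beta/(4-2\beta)$ gives $\sigma=0$. The variance keeps its transition,
while the leading correction to the propagator is anomalous for all $1<\beta<2$.
This is row 2.

Next, $\sigma-\mu^2$ is a quadratic in $T$ that is negative at $T=0$ and has leading
coefficient $3/4$. It thus has one positive root for every $\beta$. At this root
$\av{\delta n_t^2}\sim\kappa_2t^{4-2\beta}$ for all $1<\beta<2$, while the
propagator keeps its transition because $\sigma=\mu^2>0$. This is row 3. These two
families are tuned, so $3/2$ remains the generic value for the standard walk. They
suffice to show that neither transition implies the other.

\textit{The L\'evy flight and CTRW models} - In the CTRW, $B=0$ and $C=\mu D$.
With $z=tD/\mu$, we then have $Ze^{-\lambda t}=e^{-z}+O(1/t)$, and the term $\eps_1$
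is absent. In this sense coupling does matter, as argued in \cite{M2}. A weaker
effect of the long waiting times survives, however. Section~\ref{sm:ctrw} shows
that, uniformly for $|k|\le k_0$,
\begin{equation}
\hat P(k,t)=e^{-z}-a\,t^{1-\beta}H(z)+O\left(t^{-1}+t^{2-2\beta}\right).
\label{eq:ctrwk}
\end{equation}
The error in Result~1 is therefore attained.

The $H$ term comes from $As^\beta$ in Eq.~\eqref{eq:phis}, which was dropped in the
CTRW calculation of \cite{M2}. It exceeds $\eps_2\propto t^{1-2/\gamma}$ precisely
when $\beta\gamma<2$. Pareto jumps have $D_2=-\gamma/[2(2-\gamma)]\ne0$, and for
$\gamma=\beta$ the transition is at $\sqrt2$. This is row 5.

The L\'evy flight has a deterministic clock and propagator $(1-D)^n$ after $n$
steps. Neither anomalous term arises, and the diffusive correction leads for all
$1<\gamma<2$, in agreement with \cite{M2}.

\textit{Conclusions} - We have reduced the long-time propagator of a general
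heavy-tailed walk to three single-walk averages, up to an error $t^{1-\beta}$. This
gives the exact leading correction to the stable law and places the transition at
$\beta_c=\nu+1/2$ for generalized L\'evy walks and at $\beta_c=2/\gamma$ for the
CTRW. Walk-number statistics cannot predict it, since all these models can share the
same process $n_t$. The quantity to measure is the joint average $C(k)$ of duration
and displacement, which is available from the same segmentation of trajectories
into walks.

Our estimates concern Fourier modes and distribution functions, not pointwise
densities, and we do not claim that the logarithms in the remainders are necessary.
The marginal case $\beta=2$ and correlated walks are natural next problems.

\clearpage
\section*{Supplemental Material}

\section{Inversion Estimates}\label{sm:inv}

This section collects the tools used to return from $s$ to $t$ and from $k$ to
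position.

\textit{Lemma 1.} Let $f(t)e^{-\zeta t}$ be integrable on $(0,\infty)$ for all
$\zeta>0$. Let $tf(t)$ be continuous and tend to $0$ as $t\to0$. Then
\begin{equation}
|f(t)|\le\frac{e}{2\pi t}\int_{-\infty}^\infty
\left|\tilde f'(1/t+i\omega)\right|d\omega .
\end{equation}
Indeed, $-\tilde f'$ is the Laplace transform of $tf(t)$. If the integral is finite,
Fourier inversion holds pointwise on this line, where $|e^{st}|=e$.

\textit{Lemma 2.} Let $r(t)\ge1/t$. Suppose that, for $|k|\le k_0$ and $t\ge2$, a
function $U(k,t)$ satisfies $|\hat P-U|\lesssim r(t)$ and $|U-1|\lesssim t|k|^p$ for
some $0<p\le1$. Then
\begin{equation}
\int_{-k_0}^{k_0}|\hat P-U|\,\frac{dk}{|k|}\lesssim r(t)\ln t .
\end{equation}
To see this, note that Wald's identity gives
$\av{|X_t|}\le\av{n_t+1}\av{\sup|y|}\lesssim t$, so $|\hat P-1|\lesssim t|k|$. The
range $|k|<t^{-2/p}$ thus contributes $O(1/t)$, and the rest $O(r\ln t)$.

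We also use Esseen's inequality \cite{Petrov}. Let $F$ be a distribution function
with characteristic function $\varphi$. Let $G$ be differentiable and of bounded
variation, with the same limits at $\pm\infty$ as $F$ and with Fourier--Stieltjes
transform $g$. Then, for every $Q>0$ and with an absolute constant,
\begin{equation}
\sup_x|F-G|\lesssim\int_{-Q}^{Q}|\varphi-g|\,\frac{dq}{|q|}+\frac{\sup|G'|}{Q}.
\label{eq:Esseen}
\end{equation}

Our approximants meet these conditions, with $\sup|G'|$ bounded uniformly in
$t\ge1$. Each is the transform of a stable density plus bounded multiples of fixed
functions $g_1$. These obey $|g_1|+|qg_1'|\lesssim\min(|q|^p,|q|^{-p'})$ with $p>0$
and $p'>1$. For $H$, this follows from
\begin{equation}
|H(z)|+|zH'(z)|\lesssim\min(z,1/z),
\label{eq:Hbound}
\end{equation}
a consequence of the standard bound ${}_1F_1(j;\cdot\,;-z)=O(z^{-j})$ as
$z\to\infty$. Such a $g_1$ is integrable, so its inverse transform is bounded and
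continuous. The inverse transform is also integrable: split $g_1$ smoothly into
dyadic pieces $u$ and sum the inequality
$\|\check u\|_1\lesssim(\|u\|_2\|u'\|_2)^{1/2}$.

\section{Small-$s$ and Small-$k$ Expansions}\label{sm:exp}

We have $|\chi|\lesssim\tau^{-1-\beta}$ for $\tau\le1$ and
$|\chi|\lesssim\tau^{-2-\beta}$ for $\tau\ge1$. Insert Eq.~\eqref{eq:phi} into
$\tilde\phi-1+\mu s=\int(e^{-s\tau}-1+s\tau)\phi\,d\tau$. The pure power gives
$c\beta\Gamma(-\beta)s^\beta=As^\beta$. The part with $\chi$ gives $\sigma s^2/2$
with error
\begin{equation}
O\left(\int\min(|s\tau|^2,|s\tau|^3)\,|\chi|\,d\tau\right)=O(|s|^{\beta+1}).
\end{equation}
The $s$-derivative of this error is bounded by a constant times
$\int\tau\min(|s\tau|,|s\tau|^2)|\chi|\,d\tau\lesssim|s|^\beta$. Thus
Eq.~\eqref{eq:phis} holds and may be differentiated once.

For the generalized L\'evy walk, symmetry turns the exponentials in
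Eq.~\eqref{eq:DCB} into cosines. The pure power is integrated with
\begin{equation}
\int_0^\infty\left(1-\cos\kappa\tau^\nu\right)\tau^{-1-p}\,d\tau
=\frac{J_{p/\nu}}{p}\,|\kappa|^{p/\nu},\qquad 0<p<2\nu .
\end{equation}
We use $p=\beta$ and $\kappa=kY(1)$ for $D$, and $p=\beta-1$ and $\kappa=kY(1)$ for
$C$. For $B$ we substitute $r=u\tau$ and use $p=\beta-1$ and $\kappa=kY(u)$. In all
cases $|\kappa|\lesssim|k|$.

The part with $\chi$ contributes to $C$ and $B$ at most a constant times
$\int\tau\min(1,k^2\tau^{2\nu})|\chi|\,d\tau\lesssim|k|^\gamma$. For $D$ there are
two cases. If $2\nu<\beta+1$, it contributes $D_2k^2$ with an error of order
\begin{equation}
\int\min(k^2\tau^{2\nu},k^4\tau^{4\nu})\,|\chi|\,d\tau\lesssim|k|^{(\beta+1)/\nu},
\end{equation}
where we used $4\nu>\beta+1$. If $2\nu\ge\beta+1$, its whole contribution is of
order at most
$\int\min(1,k^2\tau^{2\nu})|\chi|\,d\tau\lesssim|k|^{(\beta+1)/\nu}\ln(1/|k|)$.
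Altogether,
\begin{gather}
D=D_0|k|^\gamma+D_2k^2+O\left(|k|^{\gamma+1/\nu}\ln\tfrac1{|k|}\right),\nonumber\\
C=C_0|k|^\alpha+O(|k|^\gamma),\qquad B=bC_0|k|^\alpha+O(|k|^\gamma).
\label{eq:DCBexp}
\end{gather}

\section{Distributions of $X_t$ and $n_t$}\label{sm:law}

We first prove Result~2. Put $k=q/L$ and
\begin{equation}
E=\eps_1^2|q|^{2\alpha}+\eps_2^2|q|^{4-2\gamma}+|k|^{1/\nu}\ln(1/|k|).
\end{equation}
Since $\gamma>1/\nu$, Eq.~\eqref{eq:DCBexp} gives
$\lambda t=|q|^\gamma(1+\varrho)$ with
\begin{equation}
\varrho=\eps_1|q|^\alpha+\eps_2|q|^{2-\gamma}+O(E),\qquad
Z=1+(1-b)\,\eps_1|q|^\alpha+O(E).
\end{equation}
Decreasing $k_0$, we may assume $|\varrho|\le1/2$ for $|k|\le k_0$, and then
$\varrho^2\lesssim E$. Taylor's theorem shows that the function $g$ in
Eq.~\eqref{eq:LW} obeys
\begin{equation}
\left|Ze^{-\lambda t}-g(q)\right|\lesssim E\left(1+|q|^{2\gamma}\right)e^{-|q|^\gamma/2}.
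\end{equation}
Each term of $E$ carries a positive power of $|q|$, and
$L^{-1/\nu}\propto t^{-1/\beta}$. The integral of this bound against $dq/|q|$ over
$|q|\le k_0L$ is therefore $O(\eps_1^2+\eps_2^2+t^{-1/\beta}\ln t)$.

By Result~1 and Lemma~2 with $U=Ze^{-\lambda t}$ and $p=\alpha<1$, the corresponding
integral of $|\hat P-Ze^{-\lambda t}|$ is $O(t^{1-\beta}\ln t)$. Now apply
Eq.~\eqref{eq:Esseen} with $Q=k_0L$. Its last term is $O(t^{-\nu/\beta})$, and
$\eps_1^2\lesssim t^{1-\beta}$ because $\beta<2$. This proves Result~2.

For $X_t=n_t-t/\mu$, put $\zeta=ik/\mu$. Equations \eqref{eq:DCB} and
\eqref{eq:phis} give
\begin{align}
D&=1-e^{\mu\zeta}\tilde\phi(\zeta)
 =-A\zeta^\beta-\tfrac12(\sigma-\mu^2)\zeta^2+O(|\zeta|^{\beta+1}),\nonumber\\
C&=\mu+e^{\mu\zeta}\tilde\phi'(\zeta)=\beta A\zeta^{\beta-1}+O(|\zeta|),\\
B&=\mu-[1-\tilde\phi(\zeta)]/\zeta=A\zeta^{\beta-1}+O(|\zeta|).\nonumber
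\end{align}
Since $\re(-\zeta^\beta)=|\cos(\pi\beta/2)|\,|\zeta|^\beta$, Result~1 applies.
Setting $\zeta=iq/L_n$, we find $\lambda t=-(iq)^\beta(1+\varrho)$ with
\begin{equation}
\varrho=\beta a\zeta^{\beta-1}+\frac{\sigma-\mu^2}{2A}\,\zeta^{2-\beta}+O(E),\qquad
Z=1+(\beta-1)\,a\zeta^{\beta-1}+O(E).
\end{equation}
Here $E$ is as above with $\nu=1$, $\eps_1=aL_n^{1-\beta}$ and $\eps_2=\eps_2'$.
Choose $k_0$ so that $|\varrho|\le|\cos(\pi\beta/2)|/2$. The Taylor bound then holds
with $e^{-|\cos(\pi\beta/2)||q|^\beta/2}$ as its exponential factor. The remaining
steps are unchanged and give Eq.~\eqref{eq:nlaw}.

\section{$\av{n_t}$ and $\av{n_t^2}$}\label{sm:var}

With $\Psi=1-\tilde\phi$, the transforms of the first two moments are
$s^{-1}(\Psi^{-1}-1)$ and $s^{-1}(2\Psi^{-2}-3\Psi^{-1}+1)$ \cite{GL,M2}. Let
$x=\beta-1$, so that $\Psi=\mu s\,[1-as^x-\sigma s/(2\mu)+O(|s|^\beta)]$. For
$|s|\le\delta$,
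\begin{align}
\av{\tilde n_s}&=\frac{1}{\mu s^2}\Big[\sum_j(as^x)^j
+\Big(\frac{\sigma}{2\mu}-\mu\Big)s+O(|s|^\beta)\Big],\nonumber\\
\av{\tilde n_s^2}&=\frac{2}{\mu^2s^3}\Big[\sum_j(j+1)(as^x)^j
+\Big(\frac\sigma\mu-\frac{3\mu}{2}\Big)s+O(|s|^\beta)\Big],
\end{align}
where the sums run over $0\le j<\beta/x$. By Sec.~\ref{sm:exp}, the derivatives of
the two remainders are $O(|s|^{\beta-3})$ and $O(|s|^{\beta-4})$.

For $|s|>\delta$, the derivatives of the exact transforms are
$O(|\tilde\phi'|/|s|+|s|^{-2})$. This is integrable along the line, uniformly in
$t$, because $\tau\phi$ is square integrable. The derivatives of the displayed
powers are integrable there too, since $jx<2$. Lemma~1 now gives
\begin{align}
\av{n_t}&=\frac t\mu\sum_j\frac{(at^{-x})^j}{\Gamma(2-jx)}
+\frac{\sigma}{2\mu^2}-1+O(t^{1-\beta}),\nonumber\\
\av{n_t^2}&=\frac{2t^2}{\mu^2}\sum_j\frac{(j+1)(at^{-x})^j}{\Gamma(3-jx)}
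+\Big(\frac{2\sigma}{\mu^3}-\frac3\mu\Big)t+O(t^{2-\beta}).
\end{align}
Subtracting the square of the first line from the second yields Eq.~\eqref{eq:var}.

To see that $\kappa_2>0$, write $V_2=(2+4x)/\Gamma(3-2x)-\Gamma(2-x)^{-2}$. The
first term is at least $1+2x$, since $\Gamma\le2$ on $[1,3]$. Log-convexity of
$\Gamma$ and $\Gamma'(2)<1/2$ give $\Gamma(2-x)^{-2}\le e^x$. Finally, $e^x<1+2x$
for $0<x<1$.

\section{Continuous Time Random Walk}\label{sm:ctrw}

Here we prove Eq.~\eqref{eq:ctrwk} and Result~4. In this section $\lambda=D/\mu\ge0$,
$z=\lambda t$ and $u=s+\lambda$. The Montroll--Weiss formula \cite{ZDK} reads
\begin{equation}
\tilde P=\frac{1-\tilde\phi}{s\,[1-(1-D)\tilde\phi]}=\frac{1}{u+\lambda\xi},\qquad
\xi=\frac{\mu s\tilde\phi}{1-\tilde\phi}-1 .
\end{equation}
Let $p=\min(1,2\beta-2)$. For small $s$, Eq.~\eqref{eq:phis} gives
$\xi=as^{\beta-1}+O(|s|^p)$, and the remainder has derivative $O(|s|^{p-1})$.

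Expanding in $\lambda/s$ and inverting term by term shows that
$\lambda s^{\beta-1}/u^2$ is the transform of $t^{1-\beta}H(\lambda t)$. Hence
$f=\hat P-e^{-z}+at^{1-\beta}H(z)$ has the transform
\begin{equation}
\tilde f=-\frac{\lambda\,(\xi-as^{\beta-1})}{u^2}
+\frac{\lambda^2\xi^2}{u^2(u+\lambda\xi)} .
\end{equation}
For $|s|\le\delta$ with $\delta$ small, both $|u|$ and $|u+\lambda\xi|$ are
$\gtrsim|s|+\lambda$. On the line $s=1/t+i\omega$ we therefore have
\begin{equation}
|\tilde f'|\lesssim\frac{\lambda|s|^{p-1}}{(|s|+\lambda)^2}
\le\frac{t^{1-p}\lambda}{(|\omega|+\lambda)^2},
\end{equation}
whose integral is at most $2t^{1-p}$.

For $|s|>\delta$ we use instead
$\tilde P-1/s=-D\tilde\phi/\{s[1-(1-D)\tilde\phi]\}$ and $|\tilde\phi|\le\rho<1$.
This gives $|\tilde f'|\lesssim|\tilde\phi'|/|s|+|s|^{-2}$, whose integral is
bounded. Lemma~1 yields $|f|\lesssim t^{-p}$, which is Eq.~\eqref{eq:ctrwk}.

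Finally, put $k=q/L$. Then $z=|q|^\gamma(1+\varrho)$ with
$\varrho=\eps_2|q|^{2-\gamma}+O(|q|/L)$, and $|\varrho|\le1/2$ for $|k|\le k_0$. As
in Sec.~\ref{sm:law}, replacing $e^{-z}$ by $e^{-|q|^\gamma}(1-\eps_2q^2)$ costs
$O(\eps_2^2+1/L)$ in the integral of Eq.~\eqref{eq:Esseen}. By
Eq.~\eqref{eq:Hbound},
\begin{equation}
|H(z)-H(|q|^\gamma)|\lesssim\left(|\eps_2|\,|q|^{2-\gamma}+|q|/L\right)
\min(|q|^\gamma,|q|^{-\gamma}).
\end{equation}
This is integrable against $dq/|q|$ because $\gamma>1$, so replacing $H(z)$ by
$H(|q|^\gamma)$ costs $O(t^{1-\beta}(|\eps_2|+1/L))$. Lemma~2 adds
$O(t^{-p}\ln t)$, and the last term of Eq.~\eqref{eq:Esseen} adds $O(1/L)$. Since
$L\propto t^{1/\gamma}$, these errors sum to the remainder in Eq.~\eqref{eq:CTRW}.
For $D_2\ne0$ it is $o(t^{1-\beta}+|\eps_2|)$, again because $\gamma>1$. The two
corrections thus exchange dominance at $\beta\gamma=2$.

\end{document}
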